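\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\oT}{\overline{\mathcal T}}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}

\begin{document}

\title{N\'eron models of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field with algebraically closed residue field, and let $\varphi\in K(z)$ have degree at least $2$. Hsia proved that $\varphi$ has no weak N\'eron model if its Julia set has a $K$-rational point. We show that there is exactly one other obstruction. It never occurs for polynomials, and it can occur alone in every degree $\ge 4$. When weak N\'eron models exist, the smallest one satisfies a N\'eron mapping property. If $\varphi$ has no wild recurrent critical point, the Julia set can be replaced by the $K$-rational repelling cycles, and for such maps over global fields we obtain an algorithm which decides whether a model exists.
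\end{abstract}

\maketitle

\section{Introduction}

In 1993, G. Call and J. Silverman \cite{CS} defined weak N\'eron models of a variety endowed with an endomorphism, in order to compute canonical local heights by intersection theory. Unlike the N\'eron models of abelian varieties, these models do not always exist. A smooth proper curve of positive genus causes no difficulty: it has a N\'eron model (\cite{LT}, Theorem 4.1), to which every endomorphism extends. Here we solve the existence problem for the projective line.

Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field $k$. Let $\varphi\in K(z)$ be a rational map of degree $d\ge 2$. A \emph{weak N\'eron model} of $\varphi$ is a smooth separated model $X$ of $\PP^1_K$, of finite type over $R$, such that $X(R)=\PP^1(K)$ and $\varphi$ extends to a morphism $X\to X$. L.-C. Hsia \cite{Hs} proved that if such a model exists, then the set $J(K)$ of $K$-rational points of the Julia set of $\varphi$ is empty. This leaves two questions. Is $J(K)$ the only obstruction? Can one decide whether a model exists and compute it, as Tate's algorithm does for elliptic curves? As far as we know, answers were available only for special families. The closest results are the effective criterion of Briend and Hsia for cubic polynomials \cite{BrH}, and the construction of Benedetto and Hsia for Latt\`es maps \cite{BeH}.

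Write a rational map as $[F_0:F_1]$, where $F_0,F_1$ are coprime forms with coefficients in $R$, not all in the maximal ideal. Its \emph{holes} are the common zeros of $\bar F_0,\bar F_1$ in $\PP^1(k)$. Its \emph{reduction} is the map $\psi=[\bar F_0:\bar F_1]$, with common factors removed. We say that $\varphi$ has an \emph{essential hole} if some $\PGL_2(K)$-conjugate of some iterate of $\varphi$ has a non-constant reduction $\psi$, and a hole whose backward orbit under $\psi$ is infinite. The following theorem answers the first question, in all characteristics.

\begin{theorem}\label{main-i}
{\rm (Theorem \ref{main})} The following properties are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\varphi$ has a weak N\'eron model.
\item $\varphi$ has a N\'eron model, {\it i.e.}, a weak N\'eron model satisfying the mapping property of Definition \ref{def-nm}.
\item $J(K)=\emptyset$ and $\varphi$ has no essential hole.
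\end{enumerate}
\end{theorem}

It follows that the converse of Hsia's theorem is true for polynomials and false for rational maps.

\begin{corollary}\label{cor-i}
\begin{enumerate}[{\rm (1)}]
\item {\rm (Corollary \ref{poly})} A polynomial of degree $\ge 2$ has a weak N\'eron model if and only if $J(K)=\emptyset$.
\item {\rm (Proposition \ref{example})} For every $K$ and every $d\ge 4$, there is a rational map of degree $d$ with $J(K)=\emptyset$ and no weak N\'eron model.
\end{enumerate}
\end{corollary}

The second question is treated in \S\ref{cycles} and \S\ref{algo}. The point is to replace $J(K)$ by something which a finite computation can exhibit, namely a repelling cycle defined over $K$ itself. Call a critical point \emph{wild} if its ramification index is zero in $k$, and \emph{recurrent} if it is a cluster point of its forward orbit.

\begin{theorem}\label{rep-i}
{\rm (Theorem \ref{rep})} Suppose that $J(K)$ contains no wild recurrent critical point of $\varphi$. Then $\varphi$ has a weak N\'eron model if and only if it has no repelling periodic point in $\PP^1(K)$ and no essential hole.
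\end{theorem}

The hypothesis is of the kind used in Benedetto's theorems on wandering domains \cite{Be1}, \cite{Be2}. It holds if $k$ has characteristic $0$ or greater than $d$. For maps over a global field which satisfy it, we deduce an algorithm deciding whether the N\'eron model exists and computing it (Corollary \ref{decide}). We do not know whether the hypothesis can be removed from these two statements. It is not needed in Theorem \ref{main-i} or Corollary \ref{cor-i}.

In \S\ref{basic} we describe the smooth models of the line by subtrees of the Bruhat--Tits tree. A similar dictionary is used by DeMarco and Faber \cite{DF} to study algebraic stability. In \S\ref{image} we give a criterion for a morphism from a smooth scheme to extend to such a model. Theorem \ref{main-i} is proved in \S\ref{exist}, and Theorem \ref{rep-i} in \S\ref{cycles}. The algorithm is described in \S\ref{algo}.

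\medskip
\noindent{\bf Notation:} Throughout, $R$, $K$, $k$, $\varphi$ and $d$ are as above, and $\pi$ is a uniformizer of $R$. We denote by $C$ the completion of an algebraic closure of $K$, by $\bP$ the Berkovich projective line over $C$, by $\zeta_0\in\bP$ the Gauss point, and by $\Delta$ the open unit Berkovich disc. A bar denotes reduction modulo the maximal ideal. For the basic geometry of $\bP$ we refer to \cite{BR} and \cite{Be3}.

\section{Basic properties}\label{basic}

\begin{definition}\label{def-nm}
A \emph{weak N\'eron model of $\PP^1_K$} is a smooth separated $R$-scheme $X$ of finite type, with generic fiber $\PP^1_K$, such that $X(R)=\PP^1(K)$. It is a \emph{weak N\'eron model of $\varphi$} if $\varphi$ extends to an $R$-morphism $X\to X$. As in \cite{BrH}, this morphism need not be finite.

A weak N\'eron model $X$ of $\varphi$ is a \emph{N\'eron model of $\varphi$} if it has the following \emph{mapping property}: for every smooth $R$-scheme $Y$ of finite type and every $R$-morphism $\Psi\colon Y\to Y$, each $K$-morphism $f\colon Y_K\to\PP^1_K$ with $f\circ\Psi_K=\varphi\circ f$ extends to a morphism $Y\to X$.
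\end{definition}

The extension is unique and equivariant, because $Y$ is flat and $X$ is separated. So a N\'eron model of $\varphi$ is unique if it exists.

\subsection{The tree}\label{tree}
A \emph{vertex} is a point of the orbit $\PGL_2(K)\zeta_0\subset\bP$. The vertices $v$ correspond to the smooth proper models $P_v\cong\PP^1_R$ of $\PP^1_K$. They form the Bruhat--Tits tree $\cT$, whose edges have length $1$ and whose set of ends is $\PP^1(K)$.

A \emph{direction} is a connected component of $\bP\setminus\{v\}$ for some vertex $v$; we then say that it is a direction \emph{at $v$}. As $k$ is algebraically closed, the directions at $v$ correspond to the neighbors of $v$ in $\cT$, and also to the points $a\in P_v(k)$. We write $D_a$ for the direction attached to $a$. A \emph{coordinate} on $D_a$ is an element $s$ such that $\widehat\cO_{P_v,a}=R[[s]]$. It identifies $D_a$ with $\Delta$.

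Two adjacent vertices $v,w$ determine two opposite directions, the one at $v$ containing $w$ and the one at $w$ containing $v$. Their union is $\bP$ and their intersection is an open annulus. The complement in $\bP$ of all these annuli is
\[
\oT:=\cT\cup\PP^1(K),
\]
which is therefore compact. A point of $\PP^1(K)$ has a basis of neighborhoods in $\bP$ consisting of directions. A vertex $v$ has a basis of neighborhoods in $\oT$ consisting of the complements of finite unions of directions at $v$.

A \emph{subtree} is a non-empty connected set $T$ of vertices. Its accumulation points in $\oT$ are its ends and its vertices of infinite valence. By compactness, $T$ is finite if and only if it has no accumulation point. An \emph{outer direction} of $T$ is a direction at a vertex of $T$ which contains no vertex of $T$. The outer directions cover the vertices which are not in $T$, and the points of $\PP^1(K)$ which are not ends of $T$.

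\subsection{Models}
For a finite subtree $T$, let $P_T$ be the closure of the diagonal $\PP^1_K$ in the product over $R$ of the $P_v$, $v\in T$. Let $N_T$ be its smooth locus. If $w\notin T$ is adjacent to $v\in T$, then $P_v\dashrightarrow P_w$ is $z\mapsto z/\pi$ in suitable coordinates. So $P_{T\cup\{w\}}$ is the blowing-up of $P_T$ at a smooth point of the special fiber. By induction, $P_T$ is regular and semi-stable with dual graph $T$, and the points of $N_T(k)$ correspond to the outer directions of $T$. Near a point corresponding to a direction at $v$, the projection $N_T\to P_v$ is an open immersion.

\begin{lemma}\label{models}
The weak N\'eron models of $\PP^1_K$ are the schemes $N_T$, where $T$ runs through the finite subtrees.
\end{lemma}

\begin{proof}
Sections of a regular model lie in its smooth locus (\cite{BLR}, 3.1/2), so $N_T(R)=\PP^1(K)$. Conversely, let $X$ be a weak N\'eron model. By compactification and desingularization, $X$ is open in a regular proper model $X'$. Every smooth $k$-point of $X'$ lifts to a section, and this section lies in $X$. Hence $X$ is the smooth locus of $X'$.

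The relatively minimal regular models of $\PP^1_K$ are the $P_v$, so $X'$ is obtained from some $P_v$ by blowing up closed points (\cite{Liu}, \S 9.3). Blowing up a non-smooth point creates a component of multiplicity $\ge 2$ and leaves the smooth locus unchanged. If the smooth locus is $N_T$, blowing up one of its points replaces it with $N_{T\cup\{w\}}$, where $w$ is the adjacent vertex in the corresponding outer direction. We conclude by induction.
\end{proof}

\subsection{The Julia set}
Let $\cJ\subset\bP$ be the Berkovich Julia set of $\varphi$. It is compact, $\varphi^{-1}(\cJ)=\cJ$, and $J(K)=\cJ\cap\PP^1(K)$. A periodic point of $\PP^1(C)$ lies in $\cJ$ if and only if it is repelling (see \cite{Be3}).

We will use the equidistribution theorem of Favre and Rivera-Letelier (\cite{FRL}, Th\'eor\`eme A). The set $\cJ$ is the support of a probability measure $\mu$ which charges no point of $\PP^1(C)$. For every $\xi\in\bP$ outside an at most countable \emph{exceptional set} contained in $\PP^1(C)$, the measures $d^{-n}(\varphi^n)^*\delta_\xi$ converge weakly to $\mu$. This has the following immediate consequence.

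\begin{lemma}\label{equi}
Let $U\subseteq\bP$ be an open set meeting $\cJ$, and let $\xi$ be a non-exceptional point, for instance a vertex. Then the number of preimages of $\xi$ under $\varphi^n$ in $U$, counted with multiplicity, tends to infinity with $n$. In particular, $\xi\in\varphi^n(U)$ for all large $n$.
\end{lemma}

\section{Image of discs}\label{image}

An element $f\in\Frac R[[s]]$ can be written $f=[g_0:g_1]$ with $g_0,g_1\in R[[s]]$ coprime. The ideal $(g_0,g_1)$ then contains a power of $\pi$, so $f$ defines a map $\Delta\to\bP$. For each vertex $v$, the \emph{reduction of $f$ in $P_v$} is the induced point of $P_v(k((s)))$.

Part (1) of the next lemma uses the argument of \cite{LT}, Corollary 3.8: as long as the special fiber is contracted, one lifts the map to a blowing-up. For rational functions, the alternative in part (2) is due to Rivera-Letelier \cite{RL}.

\begin{lemma}\label{disc}
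Let $f\in\Frac R[[s]]$ with $f\notin K$.
\begin{enumerate}[{\rm (1)}]
\item There is a vertex $v$ such that the reduction of $f$ in $P_v$ is non-constant.
\item For such a vertex $v$, the set $f(\Delta)$ is a direction at $v$ if $f$ extends to a morphism $\Spec R[[s]]\to P_v$. Otherwise $f(\Delta)=\bP$.
\item For any vertex $w$, the map $f$ extends to $\Spec R[[s]]\to P_w$ if and only if $w\notin f(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $O=R[[s]]_{(\pi)}$. Replacing $f$ with $1/f$ if necessary, assume $f\in O$. If $\bar f\in k$, write $f=a_0+\pi f_1$ with $a_0\in R$ and $f_1\in O$, and start again with $f_1$. If this never stops, then $f=\sum a_i\pi^i\in R$ because $R$ is complete. So some $\bar f_n$ is non-constant, and $f_n=\gamma\circ f$ with $\gamma\in\PGL_2(K)$.

(2) Write $f=[g_0:g_1]$ in homogeneous coordinates on $P_v$, with $g_0,g_1$ coprime. Then $f$ extends if and only if one of the $g_i$ is a unit. In that case $f(\Delta)\subseteq D_a$, where $a=[\bar g_0(0):\bar g_1(0)]$.

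Take $\xi\in D_a$ if $f$ extends, and any $\xi\in\bP$ otherwise. Lift $\xi$ to a point $[\alpha:\beta]$ over a complete algebraically closed extension of $C$, with $\max(|\alpha|,|\beta|)=1$. The reduction of $\beta g_0-\alpha g_1$ vanishes at $s=0$. It is not identically zero, since $\bar g_0,\bar g_1$ are linearly independent. By the Newton polygon, $\beta g_0-\alpha g_1$ has a zero in the open unit disc. Hence $\xi\in f(\Delta)$.

(3) If $f$ extends, then $f(\Delta)$ lies in a direction at $w$. Conversely, suppose $w\notin f(\Delta)$. As $\Delta$ is connected, we can choose the coordinate on $P_w$ so that $|f|<1$ on $\Delta$. Write $f=g_0/g_1$ with $g_0,g_1$ coprime. Then $g_1$ has no zero in $\Delta$, so it is $\pi^j$ times a unit by Weierstrass preparation. Since $|g_0|<|\pi|^j$ on $\Delta$, the series $g_0$ is divisible by $\pi^j$. Therefore $j=0$ and $f$ extends.
\end{proof}

\begin{remark}\label{tangent}
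Apply the lemma to the restriction of $\varphi$ to a direction at a vertex $v$. A rational map has non-constant reduction exactly when it fixes the Gauss point. So (1) shows that $\varphi(v)$ is a vertex, and $\varphi\colon P_v\dashrightarrow P_{\varphi(v)}$ has a non-constant reduction $\psi_v$. Its holes are its finitely many points of indeterminacy. By (2),
\[
\varphi(D_a)=\bP \ \text{ if $a$ is a hole},\qquad \varphi(D_a)=D_{\psi_v(a)}\ \text{ otherwise}.
\]
The same applies to the iterates of $\varphi$.
\end{remark}

A \emph{disc} in an $R$-scheme $Y$ will mean an $R$-morphism $\delta\colon\Spec R[[s]]\to Y$. If $f\colon Y_K\to\PP^1_K$ is a morphism, then $f\delta$ is either a constant in $\PP^1(K)$ or a function to which Lemma \ref{disc} applies.

\begin{proposition}\label{extend}
Let $Y$ be a smooth $R$-scheme of finite type and let $f\colon Y_K\to\PP^1_K$ be a morphism.
\begin{enumerate}[{\rm (1)}]
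\item There is an integer $c\ge 0$ such that, for every disc $\delta$ in $Y$, one can write $f\delta=[h_0:h_1]$ with $h_0,h_1\in R[[s]]$ and $\pi^c\in(h_0,h_1)$.
\item Let $T$ be a finite subtree. If $f\delta(\Delta)\cap T=\emptyset$ for every disc $\delta$ in $Y$, then $f$ extends to a morphism $Y\to N_T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v$ be a vertex and let $y\in Y(k)$. The ring $\cO_{Y,y}$ is factorial, so in coordinates on $P_v$ we have $f=[g_0:g_1]$ with $g_0,g_1\in\cO_{Y,y}$ coprime. As $f$ is defined on $Y_K$, the ideal $(g_0,g_1)$ contains a power of $\pi$. Such a presentation remains valid in a neighborhood of $y$. Taking $v=\zeta_0$ and covering the special fiber by finitely many of these neighborhoods, we get (1).

For (2), take $v\in T$ and suppose that neither $g_0$ nor $g_1$ is a unit. Write $\widehat\cO_{Y,y}=R[[x_1,\dots,x_n]]$. One of the $\bar g_i$ is non-zero. Choose $a_1,\dots,a_n\in R$ such that its form of lowest degree does not vanish at $(\bar a_1,\dots,\bar a_n)$, and let $\delta$ be the disc $x_i\mapsto a_is$. The series $\delta^*g_0$, $\delta^*g_1$ are non-units. They are not both divisible by $\pi$, and they generate an ideal containing a power of $\pi$, so they are coprime. Thus $f\delta$ does not extend to a morphism to $P_v$. In particular it is not constant, and $v\in f\delta(\Delta)$ by Lemma \ref{disc}(3). This contradicts the hypothesis.

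Hence $f$ extends to $Y\to P_v$ for all $v\in T$, and so to $Y\to P_T$. Finally, an $R$-morphism from a smooth scheme to a regular scheme of finite type over $R$ has its image in the smooth locus (\cite{LT}, Corollary 3.2).
\end{proof}

\section{Existence of N\'eron models}\label{exist}

This section is devoted to the following theorem and its first consequences.

\begin{theorem}\label{main}
The following properties are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\varphi$ has a weak N\'eron model.
\item $\varphi$ has a N\'eron model.
\item $J(K)=\emptyset$ and $\varphi$ has no essential hole.
\end{enumerate}
\end{theorem}

\subsection{Construction of the model}
Call a direction \emph{Fatou} if it does not meet $\cJ$. Let $T_\varphi$ be the set of vertices which lie in no Fatou direction.

\begin{lemma}\label{Tphi}
The set $T_\varphi$ is a subtree. A direction at a vertex of $T_\varphi$ is Fatou if and only if it is an outer direction of $T_\varphi$.
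\end{lemma}

\begin{proof}
The vertices outside a given direction form a convex set, so $T_\varphi$ is convex. Suppose it is empty. Starting from any vertex $v_0$, choose inductively a Fatou direction $D_{n+1}$, at a vertex $v_{n+1}$, which contains $v_n$. For $n\ge1$ we have $v_{n+1}\notin D_n$, since otherwise $D_n\cup D_{n+1}=\bP$. So the $v_n$ go to infinity along a ray, with end $x\in\PP^1(K)$, and $\bigcup_n D_n=\bP\setminus\{x\}$. Then $\cJ=\{x\}$, which is impossible because $\mu$ does not charge $x$.

A Fatou direction contains no vertex of $T_\varphi$ by definition. Conversely, let $D$ be an outer direction at $v\in T_\varphi$, and let $w\in D$ be adjacent to $v$. Then $w$ lies in a Fatou direction, which cannot contain $v$. The only direction containing $w$ but not $v$ is $D$.
\end{proof}

\begin{proposition}\label{finite}
The map $\varphi$ has a weak N\'eron model if and only if $T_\varphi$ is finite. In this case $N_{T_\varphi}$ is the N\'eron model of $\varphi$, and every weak N\'eron model $N_T$ of $\varphi$ satisfies $T\supseteq T_\varphi$.
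\end{proposition}

\begin{proof}
By Lemma \ref{models}, a weak N\'eron model of $\varphi$ is of the form $N_T$. As $\varphi$ extends to $N_T$, it maps each outer direction of $T$ into an outer direction. So the iterated images of an outer direction avoid $T$, and this direction is Fatou by Lemma \ref{equi}. Hence $T_\varphi\subseteq T$.

Now suppose that $T=T_\varphi$ is finite. Let $f\colon Y_K\to\PP^1_K$ be as in Proposition \ref{extend}, and consider the condition
\begin{equation}\label{star}
f\delta(\Delta)\cap\cJ=\emptyset\quad\text{for every disc $\delta$ in $Y$ with $f\delta$ non-constant.}
\end{equation}
If it holds, then by Lemma \ref{disc} each of these sets $f\delta(\Delta)$ is a Fatou direction, so it avoids $T$. Therefore $f$ extends to $Y\to N_T$, by Proposition \ref{extend}(2).

First take $Y=N_T$ and $f=\varphi$. A disc in $N_T$ maps $\Delta$ into an outer direction, which is Fatou. As $\varphi^{-1}(\cJ)=\cJ$, condition \eqref{star} holds. So $N_T$ is a weak N\'eron model of $\varphi$.

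Next let $Y,\Psi,f$ be as in Definition \ref{def-nm}, and suppose that \eqref{star} fails for a disc $\delta$. There is an $r<1$ such that the image $U$ under $f\delta$ of the open disc $\Delta_r=\{|s|<r\}$ meets $\cJ$. The set $U$ is open because $f\delta$ is non-constant. Choose non-exceptional points $a,b\in\cO_C$ with $|a-b|=1$. Proposition \ref{extend}(1), applied to the discs $\Psi^n\delta$, gives
\[
\varphi^n f\delta=f\Psi^n\delta=[h_{0,n}:h_{1,n}],\qquad \pi^c\in(h_{0,n},h_{1,n})\subseteq R[[s]],
\]
with $c$ independent of $n$. Hence one of the two series $h_{0,n}-ah_{1,n}$ and $h_{0,n}-bh_{1,n}$ has a constant term of absolute value at least $|\pi|^c$. Its coefficients lie in $\cO_C$, so the number $M$ of its zeros in $\Delta_r$, with multiplicity, satisfies $r^M\ge|\pi|^c$. Thus, for every $n$, one of $a,b$ has at most $c\log|\pi|/\log r$ preimages in $U$ under $\varphi^n$, counted with multiplicity. This contradicts Lemma \ref{equi}. So \eqref{star} holds, and $N_T$ has the mapping property.
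\end{proof}

\subsection{The obstruction set}
Let $\Sigma\subseteq\oT$ be the union of $J(K)$ and of the set of vertices at which infinitely many directions meet $\cJ$.

\begin{lemma}\label{Sigma}
The set $\Sigma$ is the set of accumulation points of $T_\varphi$. It is compact, and $\varphi(\Sigma)\subseteq\Sigma$.
\end{lemma}

\begin{proof}
A direction containing a vertex $v$ contains all the directions at $v$ but one. So $v\in T_\varphi$ as soon as two directions at $v$ meet $\cJ$. By Lemma \ref{Tphi}, the vertices in $\Sigma$ are thus the vertices of infinite valence of $T_\varphi$. If $x\in\PP^1(K)$ is an end of $T_\varphi$, then no direction containing $x$ is Fatou, so $x\in\cJ$. Otherwise $x$ lies in an outer direction of $T_\varphi$, so $x\notin\cJ$. This proves the first assertion, and hence the compactness.

Clearly $\varphi(J(K))\subseteq J(K)$. If $v\in\Sigma$ is a vertex, then $\varphi(v)\in\Sigma$ by Remark \ref{tangent}, because there are finitely many holes and $\psi_v$ has finite fibers.
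\end{proof}

The next lemma rests on the known description of the Julia set near a periodic vertex (see \cite{RL}, \cite{Be2}).

\begin{lemma}\label{holes}
The map $\varphi$ has an essential hole if and only if $\Sigma$ contains a periodic vertex.
\end{lemma}

\begin{proof}
Conjugates of $\varphi^n$ with non-constant reduction correspond to coordinates on the models $P_v$ with $\varphi^n(v)=v$. Fix such a $v$, and let $\psi$ be the reduction of $\varphi^n$ on $P_v$. If some $\psi^j(a)$ with $j\ge0$ is a hole of $\varphi^n$, then an iterate of $\varphi$ maps $D_a$ onto $\bP$ by Remark \ref{tangent}, so $D_a$ meets $\cJ$. Otherwise $\varphi^{nj}(D_a)=D_{\psi^j(a)}$ avoids $v$ for all $j$, and $D_a$ is Fatou by Lemma \ref{equi}. Hence $v\in\Sigma$ if and only if one of the finitely many holes has an infinite backward orbit.
\end{proof}

A \emph{minimal set} is a non-empty closed subset $\Omega\subseteq\oT$ with $\varphi(\Omega)\subseteq\Omega$ which is minimal for these properties. By Zorn's lemma, $\Sigma$ contains a minimal set if it is non-empty. For a minimal set we have $\varphi(\Omega)=\Omega$, every forward orbit in $\Omega$ is dense, and every point is recurrent. A finite minimal set is a cycle. An infinite one has no periodic point, and therefore no isolated point.

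\begin{lemma}\label{minimal}
An infinite minimal set $\Omega$ meets $\PP^1(K)$.
\end{lemma}

\begin{proof}
Suppose that $\Omega$ consists of vertices. None of them is isolated, so at each of them infinitely many directions meet $\Omega$. Take distinct $v_0,v_1\in\Omega$, and choose inductively $v_{n+1}\in\Omega$ in a direction at $v_n$ which does not contain $v_{n-1}$. The $v_n$ converge to an end of $\cT$, which lies in $\Omega$ because $\Omega$ is closed. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{finite} and Lemma \ref{Sigma}, both (i) and (ii) are equivalent to $\Sigma=\emptyset$. This implies (iii), by Lemma \ref{holes}. Conversely, suppose that $J(K)=\emptyset$ and $\Sigma\ne\emptyset$. A minimal set in $\Sigma$ then consists of vertices, so it is a cycle by Lemma \ref{minimal}. By Lemma \ref{holes}, $\varphi$ has an essential hole.
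\end{proof}

\subsection{The converse of Hsia's theorem}

\begin{corollary}\label{poly}
A polynomial $\varphi$ of degree $\ge2$ has no essential hole. Hence it has a N\'eron model if and only if $J(K)=\emptyset$.
\end{corollary}

\begin{proof}
Let $\varphi^n(v)=v$. After an affine change of coordinate over $K$, we have $v=\zeta_0$, and then $\varphi^n\in R[z]$. Its only possible hole is $\infty$. As its reduction is a polynomial, the backward orbit of $\infty$ is $\{\infty\}$.
\end{proof}

\begin{remark}\label{backward}
Let $\psi\in k(z)$ be non-constant, and suppose that $S=\bigcup_{j\ge0}\psi^{-j}(a)$ is finite. As $\psi^{-1}(S)\subseteq S$ and $\psi$ is surjective, we get $\psi^{-1}(S)=S$, and $\psi$ permutes $S$. Thus $a$ has a finite backward orbit if and only if it lies on a cycle each point of which has a single preimage.
\end{remark}

\begin{proposition}\label{example}
For $d\ge4$, the map
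\[
\varphi(z)=z^{d-3}(z-1)+\frac{\pi}{z^2-\pi}
\]
has degree $d$, satisfies $J(K)=\emptyset$, and has no weak N\'eron model.
\end{proposition}

\begin{proof}
The degree is clear. The reduction is $\psi(z)=z^{d-3}(z-1)$, and the only hole is $0$. As $\psi(0)=\psi(1)=0$, this hole has an infinite backward orbit by Remark \ref{backward}. So there is no weak N\'eron model.

The direction $D_\infty$ at $\zeta_0$ is mapped onto itself, so it is Fatou. Let $a\in R$, and let $z\in C$ with $|z-a|\le|\pi|$. If $a$ is a unit, then $|z^2-\pi|=|a^2-\pi|=1$. Otherwise $|z^2-\pi|=|a^2-\pi|=|\pi|$ and $|z+a|\le|\pi|$. In both cases $\varphi(a)\in R$ and
\[
\left|\frac{\pi}{z^2-\pi}-\frac{\pi}{a^2-\pi}\right|
=\frac{|\pi|\,|z+a|\,|z-a|}{|z^2-\pi|\,|a^2-\pi|}\le|z-a|.
\]
Hence $\varphi$ maps the closed disc of radius $|\pi|$ around $a$ into the one around $\varphi(a)$. The iterated images of this disc avoid $\zeta_0$, so $a\notin\cJ$ by Lemma \ref{equi}.
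\end{proof}

\section{Rational repelling cycles}\label{cycles}

\subsection{Main statement}

\begin{theorem}\label{rep}
Suppose that $J(K)$ contains no wild recurrent critical point of $\varphi$. Then $\varphi$ has a weak N\'eron model if and only if it has no repelling periodic point in $\PP^1(K)$ and no essential hole.
\end{theorem}

We will construct repelling cycles by pulling back directions along a backward orbit of vertices. A single direction may acquire ramification in this process. However, if one starts with two directions, there are always two unramified pull-backs.

A direction is called \emph{descending} if it does not contain $\zeta_0$. For a vertex $w\ne\zeta_0$, let $B_w$ be the closed disc formed by $w$ and the descending directions at $w$. Let $D$ be a descending direction at $v$, with coordinate $s$. The discs $B_w$ with $w\in D$ are then the discs $|s-a|\le|\pi|^j$, where $a\in\pi R$ and $j=\dist(v,w)\ge1$. If $\varphi$ maps $D$ into a descending direction, it is given on $D$ by a power series over $R$, so $\varphi(B_w)=B_{\varphi(w)}$ for all vertices $w\in D$.

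Whenever $\varphi(B_w)=B_{\varphi(w)}$, no descending direction at $w$ corresponds to a hole, and $\psi_w$ is a polynomial map between the affine lines of descending directions at $w$ and at $\varphi(w)$.

\begin{definition}
A vertex $w$ is \emph{inseparable} if $\psi_w$ is inseparable. It is \emph{simple} if $w$ and $\varphi(w)$ differ from $\zeta_0$, if $\varphi(B_w)=B_{\varphi(w)}$, and if the polynomial map $\psi_w\colon\mathbb A^1_k\to\mathbb A^1_k$ is either \'etale or, in suitable coordinates, of the form $t\mapsto t^e$ with $e$ non-zero in $k$.
\end{definition}

\subsection{Some technical lemmas}

\begin{lemma}\label{closing}
Let $w_0,w_1,\dots$ be simple vertices with $\varphi(w_{n+1})=w_n$. Suppose that two distinct descending directions $D,D'$ at $w_0$ each contain some $w_n$. Then $\varphi$ has a repelling periodic point in $\PP^1(K)$.
\end{lemma}

\begin{proof}
If $w$ is simple and $S\subset\mathbb A^1(k)$ has at least two elements, then $\psi_w$ is \'etale at two or more points of $\psi_w^{-1}(S)$. This is clear when $\psi_w$ is \'etale. When $\psi_w(t)=t^e$ with $e\ge2$, take the $e$ preimages of a non-zero element of $S$. At such a point, $\varphi$ induces an $R$-isomorphism of completed local rings.

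By induction, for each $n$ there are at least two descending directions at $w_n$ which $\varphi^n$ maps onto $D$ or $D'$ by an isomorphism defined over $R$. Choose $n,m$ with $w_n\in D$ and $w_m\in D'$. We obtain an inverse branch $\alpha$ of $\varphi^n$ with values in $B_{w_n}\subset D$, and an inverse branch $\beta$ of $\varphi^m$ with values in $B_{w_m}\subset D'$. Each of them is defined on $D$ or on $D'$.

If $\alpha$ is defined on $D$, put $\gamma=\alpha$. If not, and if $\beta$ is defined on $D'$, put $\gamma=\beta$. In the remaining case, put $\gamma=\alpha\circ\beta$. Then $\gamma$ is an inverse branch of an iterate of $\varphi$ which maps a direction into a smaller closed disc inside it. In a coordinate, $\gamma\in\pi R[[s]]$. So $\gamma$ is a contraction of $\pi R$ and has a fixed point there, with multiplier in $\pi R$. This is a repelling periodic point of $\varphi$.
\end{proof}

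\begin{lemma}\label{near-point}
Let $x\in\PP^1(K)$ be a point at which the ramification index $e\ge1$ of $\varphi$ is non-zero in $k$. Then $x$ lies in a descending direction $D$ all of whose vertices are simple. More precisely, let $w\in D$ be a vertex. If $x\notin B_w$, then $\psi_w$ has degree $1$. If $x\in B_w$, then $\psi_w$ has the form $t\mapsto t^e$, where $t=0$ is the direction containing $x$.
\end{lemma}

\begin{proof}
Take coordinates on $P_{\zeta_0}$ centered at $x$ in the source and at $\varphi(x)$ in the target. For large $m$, the map $\varphi$ is given on $D=\{|z|<|\pi|^m\}$ by $bs^e(1+\pi sh)$, where $s=z/\pi^m$, $b\in R\setminus\{0\}$ and $h\in R[[s]]$. As $e$ is a unit of $R$, the series $u=s(1+\pi sh)^{1/e}$ is a coordinate on $D$, and $\varphi=bu^e$.

Let $B_w=\{|u-a|\le|\pi|^j\}$. If this disc contains $u=0$, then $\psi_w(t)=t^e$. Otherwise $|a|>|\pi|^j$, and the linear term of $(a+\pi^jt)^e-a^e$ dominates the others.
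\end{proof}

\begin{lemma}\label{near-vertex}
Suppose that $\varphi$ is separable, and let $v$ be a vertex. There are an integer $\lambda(v)\ge0$ and finitely many directions at $v$, such that every vertex $w\neq v$ outside these directions has the following properties.
\begin{enumerate}[{\rm (1)}]
\item Either $w$ is simple, or $w$ is inseparable and $\dist(v,w)\le\lambda(v)$.
\item We have $\dist(\varphi(v),\varphi(w))\ge\dist(v,w)$, and the inequality is strict if $v$ is inseparable.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates on $P_v$ and $P_{\varphi(v)}$. Let $\lambda=\lambda(v)\ge 0$ be the Gauss valuation of the derivative $\varphi'$ in these coordinates. Then $\lambda>0$ if and only if $v$ is inseparable.

All but finitely many directions $D$ at $v$ are descending, contain neither $\infty$ nor a zero or pole of $\varphi'$, and are mapped onto a descending direction not containing $\infty$. On such a $D$, after translating the two coordinates, $\varphi$ is a series $g\in sR[[s]]$ whose derivative is $\pi^\lambda$ times a unit.

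Let $w\in D$ and $B_w=\{|s-a|\le|\pi|^j\}$. Put $j'=\dist(\varphi(v),\varphi(w))$. Then $j'$ is the least valuation of a coefficient of
\[
G(t)=g(a+\pi^jt)-g(a),
\]
and $\psi_w$ is the reduction of $\pi^{-j'}G$. The coefficient of $t$ in $G$ has valuation $\lambda+j$, and the others have valuation at least $2j$. This proves (2), and shows that $\psi_w$ has degree $1$ if $j>\lambda$. Finally, $\pi^{-j'}G'(t)=\pi^{j-j'}g'(a+\pi^jt)$ reduces to a constant. So $\psi_w$ is either \'etale or inseparable, which proves (1).
\end{proof}

\begin{proposition}\label{infinite}
Let $\Omega\subseteq\Sigma$ be an infinite minimal set containing no wild critical point. Then $\varphi$ has a repelling periodic point in $\PP^1(K)$.
\end{proposition}

\begin{proof}
By Lemma \ref{minimal}, $\Omega$ contains a point of $\PP^1(K)$. Its ramification index is non-zero in $k$, so $\varphi$ is separable.

We will construct simple vertices $w_0,w_1,\dots$ with $\varphi(w_{n+1})=w_n$, such that all cluster points of $(w_n)$ lie in $\Omega$, and two descending directions at $w_0$ meet $\Omega$. This is enough. Indeed, the set of cluster points is non-empty, closed and stable under $\varphi$, so it equals $\Omega$. Each of the two directions then contains some $w_n$, and Lemma \ref{closing} applies.

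\smallskip
{\bf Case 1: \it $\Omega\subset\PP^1(K)$.} Let $H$ be the set of vertices on the rays from $\zeta_0$ to the points of $\Omega$. As $\Omega$ is compact, $H$ has finitely many vertices at each distance from $\zeta_0$, and its ends are the points of $\Omega$. Call a vertex a \emph{branch vertex} if at least two descending directions at it meet $\Omega$. Branch vertices lie in $H$, and there are infinitely many because $\Omega$ is infinite.

Cover $\Omega$ by finitely many directions given by Lemma \ref{near-point}, attached to points $x_1,\dots,x_l\in\Omega$. Choose $m$ such that each $w\in H$ with $\dist(\zeta_0,w)\ge m$ lies in one of them, and call such vertices \emph{deep}. Deep vertices are simple, and only finitely many vertices of $H$ are not deep.

The image of a deep branch vertex $w$ is a branch vertex. This is clear if $\psi_w$ has degree $1$. Otherwise $\psi_w(t)=t^e$, and the direction $t=0$ contains some $x_i\in\Omega$. Some direction $t\ne0$ also meets $\Omega$, and these two directions have distinct images.

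The forward orbit of a deep branch vertex $w$ cannot remain deep forever. If it did, all the sets $\varphi^n(B_w)=B_{\varphi^n(w)}$ would avoid $\zeta_0$. This contradicts Lemma \ref{equi}, since $B_w$ contains a direction meeting $\Omega\subseteq\cJ$.

So each deep branch vertex has a first iterate which is not deep, and this iterate lies in $H$. Hence some $u\in H$ is this first iterate for infinitely many deep branch vertices. As $\varphi$ has finite fibers, K\"onig's lemma gives deep branch vertices $w_0,w_1,\dots$ with $\varphi(w_0)=u$ and $\varphi(w_{n+1})=w_n$. They are distinct, because $w_n$ leaves the deep vertices after exactly $n+1$ steps. Their cluster points are therefore ends of $H$, and lie in $\Omega$. This is the required sequence.

\smallskip
{\bf Case 2: \it $\Omega$ contains a vertex.} As $\varphi(\Omega)=\Omega$, there are vertices $u_0,u_1,\dots$ in $\Omega$ with $\varphi(u_{n+1})=u_n$. Call such a sequence a \emph{chain}. The terms of a chain are distinct, since $\Omega$ has no periodic point.

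We claim that some chain has only finitely many inseparable terms. Suppose that $I=\{n: u_n\text{ is inseparable}\}$ is infinite. Choose a non-principal ultrafilter $\mathcal U$ on $I$, and put
\[
v_j=\lim_{n\to\mathcal U}u_{n+j}\in\Omega\qquad(j\ge0).
\]
Then $\varphi(v_{j+1})=v_j$. Simple vertices are not inseparable, so $v_0\notin\PP^1(K)$ by Lemma \ref{near-point}. Hence $(v_j)$ is a chain.

Fix $M\ge1$. For $\mathcal U$-almost all $n$, Lemma \ref{near-vertex} applies to each of the pairs $(v,w)=(v_j,u_{n+j})$ with $0\le j\le M$. Part (2) gives
\[
\dist(v_0,u_n)\ge\dist(v_M,u_{n+M})+\#\{1\le j\le M: v_j\text{ is inseparable}\}.
\]
By part (1), the left side is at most $\lambda(v_0)$. As $M$ is arbitrary, $(v_j)$ has finitely many inseparable terms. This proves the claim.

Let $(w_n)$ be such a chain. If infinitely many of its terms were not simple, they would accumulate at a point of $\Omega$. By Lemma \ref{near-point} this point would be a vertex, and by Lemma \ref{near-vertex}(1) infinitely many terms would be inseparable. So, after dropping finitely many terms, all the $w_n$ are simple. They lie in $\Omega$. As $w_0$ is not isolated in $\Omega$, infinitely many directions at $w_0$ meet $\Omega$. This is the required sequence.
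\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
Repelling periodic points lie in $\cJ$, so the conditions are necessary by Theorem \ref{main}. Conversely, suppose that $\varphi$ has no weak N\'eron model. Then $\Sigma\ne\emptyset$, so it contains a minimal set $\Omega$.

If $\Omega$ is a cycle of vertices, then $\varphi$ has an essential hole by Lemma \ref{holes}. If $\Omega$ is a cycle in $J(K)$, it is repelling. If $\Omega$ is infinite, the points of $\Omega\cap\PP^1(K)$ are recurrent points of $J(K)$, so none of them is a wild critical point. Proposition \ref{infinite} then gives a repelling periodic point in $\PP^1(K)$.
\end{proof}

Together with Corollary \ref{poly}, this gives a criterion by periodic points for polynomials of any degree.

\begin{corollary}
Let $\varphi\in K[z]$ have degree $\ge2$, with no wild recurrent critical point in $J(K)$. The following are equivalent: $\varphi$ has a N\'eron model; $J(K)=\emptyset$; $\varphi$ has no repelling periodic point in $K$.
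\end{corollary}

\section{Computing the N\'eron model}\label{algo}

Let $F$ be a global field, let $\mathfrak p$ be a finite place of $F$, and let $K$ be the completion of the maximal unramified extension of $F_{\mathfrak p}$. Thus $k=\overline{\mathbb F}_p$ for some prime $p$.

\begin{corollary}\label{decide}
There is an algorithm with the following property. Its input is $F$, $\mathfrak p$ and a map $\varphi\in F(z)$ of degree $d\ge2$ satisfying the hypothesis of Theorem \ref{rep}, for instance a map with no ramification index divisible by $p$. It decides whether $\varphi$ has a weak N\'eron model over $R$ and, if so, computes the N\'eron model of $\varphi$.
\end{corollary}

\begin{proof}
Every vertex has a coordinate defined over a finite extension of $F$ contained in $K$. So the vertices and the finite subtrees can be enumerated, and the reductions and holes of the iterates of $\varphi$ in these coordinates can be computed. Run the following three searches in parallel.
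\begin{enumerate}[{\rm (a)}]
\item For each finite subtree $T$, test whether $N_T$ is a weak N\'eron model of $\varphi$. This holds if and only if, for all $v,w\in T$, no point of indeterminacy of $\varphi\colon P_v\dashrightarrow P_w$ corresponds to an outer direction of $T$. Indeed, this condition says that $\varphi$ extends to $N_T\to P_T$, and the image then lies in $N_T$ as in the proof of Proposition \ref{extend}.
\item For each $n\ge1$, test whether $\varphi^n$ has a repelling fixed point in $\PP^1(K)$. To do so, factor the fixed point equation over $F$. For each resulting extension of $F$, look for a place unramified over $\mathfrak p$ at which the multiplier has negative valuation.
\item For each $n\ge1$ and each vertex $v$, test whether $\varphi^n$ has non-constant reduction on $P_v$ and a hole with infinite backward orbit. Forward orbits in $\PP^1(\overline{\mathbb F}_p)$ are finite, so this is a finite computation by Remark \ref{backward}.
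\end{enumerate}
By Lemma \ref{models} and Theorem \ref{rep}, one of the searches succeeds. If (b) or (c) succeeds, there is no weak N\'eron model. If (a) succeeds for $T$, then by Proposition \ref{finite} the smallest subtree of $T$ which passes test (a) is $T_\varphi$, and $N_{T_\varphi}$ is the N\'eron model of $\varphi$.
\end{proof}

\end{document}
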